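\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\bl}{\blacklozenge}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\title{Lagrangian $3$-torus fibrations by gluing along walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casta\~no-Bernard and Matessi proved that the Lagrangian torus bundle over a
compact simple integral affine $3$-manifold with singularities has a symplectic
compactification, once the discriminant is thickened near its negative vertices.
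We give a short proof of their theorem. The torus bundles on the sides of a wall
through the discriminant are glued by the Hamiltonian flow of the argument of an
explicit function. The same formula produces the generic, the positive and the
negative singular fibres. No classification of germs of fibrations is needed.
\end{abstract}

\tableofcontents

\section{Introduction.}

By a Lagrangian torus fibration we mean a proper continuous map $f$ from a
symplectic manifold $(X,\omega)$ onto a manifold of half its dimension, such that
the general fibre is a torus and the smooth part of every fibre is Lagrangian.
Where $f$ is a smooth submersion, action coordinates make the base an integral
affine manifold. Conversely, every integral affine manifold $(B_0,\A)$ is the base
of a Lagrangian torus bundle $X(B_0,\A)$. In the approach to Mirror Symmetry of
Strominger, Yau and Zaslow \cite{SYZ}, $B_0$ is the complement of a singular locus
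$\Delta$ in a compact manifold $B$, and one wants to close up $X(B_0,\A)$ with
singular fibres.

\medskip
In dimension three the natural singularities are the \emph{simple} ones, for which
$\Delta$ is a trivalent graph with positive and negative vertices. Gross \cite{TMS}
solved the problem topologically. Casta\~no-Bernard and Matessi \cite{CBM} solved it
symplectically, after a \emph{localized thickening} of $\Delta$. This means that a
planar disc $D_p$ is chosen around each negative vertex $p$, and that inside $D_p$
the vertex is fattened to an amoeba with thin legs. Write $\Delta_\bl$ for the
fattened graph and $B_\bl=B-(\Delta\cup\bigcup_pD_p)$. The purpose of this article
is to give a simpler proof of their result \cite[Theorem 8.2]{CBM}.

\medskip
\noindent\textbf{Theorem.} Let $(B,\Delta,\A)$ be a compact simple integral affine
$3$-manifold with singularities whose negative vertices are straight. Then there
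exist a localized thickening $(\Delta_\bl,\{D_p\})$, a compact smooth symplectic
$6$-manifold $X$ and a piecewise smooth Lagrangian fibration $f:X\to B$ with these
properties:
\begin{itemize}
\item[(i)] $f$ is smooth outside $\bigcup_pf^{-1}(D_p)$;
\item[(ii)] the singular fibres are exactly those over $\Delta_\bl$;
\item[(iii)] $f^{-1}(B_\bl)$ is symplectomorphic to $X(B_\bl,\A)$ by a map covering
the identity of $B_\bl$;
\item[(iv)] $f$ is positive near each positive vertex, generic-singular near each edge
point outside the discs, and Lagrangian negative near each $D_p$.
\end{itemize}

The proof in \cite{CBM} is the only one we know of. Over edges and positive vertices
it relies on the computation of periods and the classification of germs in \cite{CB},
and on the normal forms of \cite{MZ}. Over a negative vertex it starts from a
fibration which fails to be smooth along a whole hypersurface, and improves it in
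three stages. Two of these use the classification of stitched fibrations by infinite
sequences of invariants \cite{stitched}, which must first be extended to non-proper
fibrations.

\medskip
We build the manifold $X$ first and choose the fibration afterwards. Near $\Delta$
there is a wall which divides $B$ into two or three chambers without singularities,
each with its own torus bundle. Along a wall $\{t=0\}$ we glue these bundles by the
time one map of the Hamiltonian
\[
t\cdot\arg s,\qquad s(x,y)=\sum_\alpha a_\alpha(x)\,e^{i\,y(n_\alpha)}.
\]
Here $y$ is the fibre coordinate, the vectors $n_\alpha$ describe the monodromy, and
$\{a_\alpha\}$ is a partition of unity on the base. Away from $\Delta$ only one term
survives, and the gluing is the one prescribed by $\A$. Near $s=0$ it is a change of
polar coordinates in $\C^2$ or $\C^3$, so the result is a smooth symplectic manifold.
Its projection to $B$ is only piecewise smooth. However, away from the negative
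vertices there is a $T^2$ symmetry, so to smooth the projection is to choose one
function which increases in a given direction. This can be done by a partition of
unity. The only symplectic results we quote are three textbook facts, stated in
\S\ref{sec:affine}.

\medskip
Several ingredients are borrowed. Gluing two fibred halves along a level of a moment
map, and interpolating along a leg by means of the $T^2$ symmetry, are ideas of
\cite{CBM}. The coordinate $z_0z_1/\max|z_j|$ on reduced spaces is also used there, and
goes back to Guillemin and Sternberg \cite{GuSt}. Lagrangian fibrations were obtained
by reduction by Goldstein \cite{Gold} and Gross \cite{Examples}. Our local pieces are
symplectic counterparts of the varieties $z_0\cdots z_r=s$ of Gross and Siebert
\cite{GS}. They are close to Symington's almost toric blow-up \cite{Sym}, and to the
conic bundles on which Abouzaid, Auroux and Katzarkov \cite{AAK} construct piecewise
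smooth fibrations by Moser's method. Cutting off the monomials of a hypersurface is due
to Mikhalkin \cite{Mikh} and, in the symplectic setting, to Abouzaid \cite{Ab}.

In other directions, Evans and Mauri \cite{EM} found a continuous Lagrangian local model
of the negative vertex with unthickened discriminant, and Ruddat and Zharkov \cite{RZ}
announced topological compactifications in all dimensions. Groman \cite{Groman} uses
Lagrangian local models of this kind as input for the reconstruction of mirrors. We use
none of these results.

\medskip
In \S\ref{sec:top} and \S\ref{sec:affine} we recall the definitions which enter the
theorem. The gluing is described in \S\ref{sec:glue}, and the functions $s$ are chosen in
\S\ref{sec:wall}. In \S\ref{sec:smooth} we smooth the fibration, and in
\S\ref{sec:compact} we prove the theorem. Numbered references to \cite{CBM} are to its
arXiv version.

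\section{The topology.}\label{sec:top}

Two fibrations are \emph{conjugate} if they differ by homeomorphisms of the total spaces
and of the bases. Gross' local models \cite[\S2]{TMS}, \cite[\S2]{CBM} are defined
through torus actions, and we recall them in the form in which we shall meet them. Let
$f:X\to U$ be a $T^3$ fibration over an open $3$-ball.

Suppose that $S^1$ acts on $X$, freely outside a connected surface $\Sigma$ of fixed
points with weights $(1,-1)$. Suppose also that $f$ lifts to a homeomorphism
$X/S^1\to U\times T^2$. Over the complement of $\Sigma$ we get a circle bundle. Its Chern
class is zero on a general fibre $T^2$ and $\pm1$ on a sphere linking $\Sigma$. These
values determine the bundle, and the bundle determines $X$ \cite[Proposition 2.5]{TMS}.
So the conjugacy class of $f$ depends only on $\Sigma\subset U\times T^2$.

\begin{ex}[Generic type]\label{top:gen}
Here $\Sigma$ is the product of a line in $U$ and a linear circle in $T^2$.
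\end{ex}

\begin{ex}[Thickened negative type]\label{top:neg}
This is \cite[Example 2.9]{CBM}. Identify $U\times T^2$ with $\R\times(\C^*)^2$. Then
$\Sigma\subset\{0\}\times(\C^*)^2$ is the pair of pants $\{1+v_2+v_3=0\}$, with its ends
straightened to the cylinders $v_2=-1$, $v_3=-1$ and $v_2=-v_3$. Its image in $U$ is an
\emph{amoeba with thin legs}, that is, a curvilinear triangle with a ray attached at each
vertex. A fibre $T^2$ meets $\Sigma$ in two points over the interior of the triangle, in
one point over its sides, and in a circle over the rays.
\end{ex}

\begin{ex}[Positive type]\label{top:pos}
Here $T^2$ acts on $X$ and $f$ lifts to a homeomorphism $X/T^2\to U\times S^1$. The
non-free orbits form $\Delta\times\{\mathrm{pt}\}$, where $\Delta$ is a cone over three
points. Near them the action is that of the diagonal torus of $SU(3)$ on $\C^3$. Again
this determines $f$ \cite[Proposition 2.9]{TMS}.
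\end{ex}

\begin{defi}[{\cite[Definitions 4.1 and 7.1]{CBM}}]\label{def:types}
A smooth Lagrangian fibration is \emph{positive} if it is of positive type. It is
\emph{generic-singular} if it is of generic type and its critical points are
non-degenerate, of rank one and focus-focus type. A piecewise smooth Lagrangian fibration
is \emph{Lagrangian negative} if it is of thickened negative type, it is smooth over the
complement of a closed $2$-disc $D$ outside which the discriminant consists of three legs,
and the affine structure it induces away from $D$ and the legs is that of a negative
vertex with a planar disc removed.
\end{defi}

As in \cite{CBM}, our fibration will be piecewise smooth in the following sense. Over a
neighborhood of $D$, away from the singular points of the fibres, it is smooth up to the
boundary on both sides of a hypersurface.

\section{Affine manifolds and their walls.}\label{sec:affine}

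\subsection{Conventions and standard facts.}
On $T^*\R^3$ we use coordinates $(x,y)$ and the form $\omega=\sum dx_j\wedge dy_j$. We
write $y(n)$ for the value of the covector $y$ on a vector $n$. The Hamiltonian vector
field $v_H$ is defined by $\iota_{v_H}\omega=-dH$, its time one map is $\phi_H$, and
$\{H,G\}=v_H(G)$. For a linear function $m$ and a vector $n$,
\[
\phi_m(x,y)=(x,y+m),\qquad \phi_{y(n)}(x,y)=(x-n,y).
\]
An integral affine structure $\A$ on $B_0$ is an atlas with transition maps in
$\R^3\rtimes GL(3,\Z)$. We put $X(B_0,\A)=T^*B_0/\Lambda$, where $\Lambda$ is $2\pi$ times
the lattice spanned by the differentials of the coordinates. Other conventions only
multiply $\omega$ by a constant. We use three facts.

\begin{itemize}
\item[(A)] \emph{Action-angle coordinates} \cite{Dui}. Let $f$ be a proper Lagrangian
submersion onto $B_0$ with connected fibres. The integrals of a local primitive of
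$\omega/2\pi$ over a basis of cycles of the fibres are the charts of an integral affine
structure $\A'$. If $f$ has a Lagrangian section, its total space is symplectomorphic to
$X(B_0,\A')$ over $B_0$.
\item[(B)] \emph{Free torus actions} \cite{GuStBook}. Near an orbit, a free Hamiltonian
$T^r$-action with moment map $t$ is isomorphic to the standard action on
$Z'\times\R^r\times T^r$, with form $\omega_{Z'}+\sum dt_k\wedge d\theta_k$. Here $Z'$ is a
standard symplectic ball, possibly a point.
\item[(C)] \emph{Symplectic cuts} \cite{Lerman}. Let $H_1,\dots,H_r$ generate a free
$T^r$-action. In $\{H_1,\dots,H_r\ge0\}$ collapse the orbits of the $k$-th circle along
$H_k=0$, for every $k$. The result is canonically a smooth symplectic manifold. The cut of
$N'\times\R^r\times T^r$ is $N'\times\C^r$, with $H_k=|z_k|^2/2$.
\end{itemize}

\subsection{Simple singularities.}
The three local models have a common form. We are given integral linear functions $m_j$ on
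$\R^3$, and vectors $n_\alpha$ with integral differences, such that $m_j(n_\alpha)=0$. Let
$m=\min_jm_j$. The closed sets $C_j=\{m=m_j\}$ are the \emph{chambers}, and the union $W$
of their boundaries is the \emph{wall}. The singular locus $\Delta$ lies in $W$ and divides
it into relatively open regions $W_\alpha$. The integral affine charts are
\begin{equation}\label{eq:charts}
\psi_\alpha(x)=x-m(x)\,n_\alpha\qquad\text{on }(\R^3-W)\cup W_\alpha .
\end{equation}
We write $\mu=(x_1,x_2)$, and $e_1,e_2,e_3$ for the standard basis.

\begin{ex}[Edge]\label{aff:edge}
Take $m_0=0$, $m_1=x_1$ and $n_\pm=\pm\frac12e_3$. For a smooth function $\tau$ let
\[
\Delta=\{x\in W: x_3=\tau(\mu)\},\qquad W_\pm=\{x\in W:\pm(x_3-\tau(\mu))>0\}.
\]
\end{ex}

\begin{ex}[Positive vertex]\label{aff:pos}
Use the same formulas with a third function $m_2=x_2$. Now $\mu(W)$ is a union of three
rays. We ask that $\tau$ be continuous on $\mu(W)$, smooth on each closed ray, and zero at
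the origin. We say that the vertex has a \emph{corner} if $\tau$ does not extend to a smooth
function on $\R^2$.
\end{ex}

\begin{ex}[Straight negative vertex]\label{aff:neg}
Take $m_0=0$, $m_1=x_1$ and
\[
n_1=(0,-\tfrac12,-\tfrac12),\qquad n_2=n_1+e_2,\qquad n_3=n_1+e_3 .
\]
Let $W_\alpha$ be the open sector of $W=\{x_1=0\}$ on which $\inner{n_\alpha}{x}$ is the
largest of the three scalar products. Thus $\Delta$ consists of the rays spanned by $-e_2$,
$-e_3$ and $e_2+e_3$. Observe that the three vectors $n_\alpha$ have the same length.
\end{ex}

A triple $(B,\Delta,\A)$, with $\A$ an integral affine structure on $B_0=B-\Delta$, is
\emph{simple with straight negative vertices} if near every point of $\Delta$ it is
isomorphic to an open subset of one of these models. The discs $D_p$ of a localized
thickening are required to lie in the plane $W$ of Example \ref{aff:neg}.

\begin{rem}\label{rem:compare}
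In \cite[Examples 3.8--3.12]{CBM} one of the maps $\psi_\alpha$ serves as the coordinate
system of the model. The sign of the shears at a vertex is forced by the requirement that the
legs be edges, and the matrices given there are to be read with this sign. For a positive
vertex, the graph is assumed there to be smooth in the coordinates $\psi_-$, which means that
$\tau+m/2$ extends smoothly. Such a vertex has a corner in our sense. Example \ref{aff:pos}
includes it, and we treat corners at the end of \S\ref{sec:compact}.
\end{rem}

The reason for the half-integers is that they make the coordinates canonical along an edge.

\begin{lem}\label{lem:overlap}
Near a point of an edge, a change of coordinates $F$ between two charts of edge or positive
type is a real affine map. It preserves the wall, and it preserves up to sign both $e_3$ and
the function $m_j-m_k$ defining the wall.
\end{lem}
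\begin{proof}
The holonomy around the edge is $v\mapsto v\pm(m_j-m_k)(v)e_3$. It determines the primitive
vector $e_3$ and the primitive covector $m_j-m_k$ up to sign. The function $m_j-m_k$ vanishes
on the edge, so it too is determined up to sign. After reversing $x_3$ in one chart we may
assume that $e_3$ is preserved. Then $A_\pm=\psi'_\pm F\psi_\pm^{-1}$ are affine maps whose
linear parts fix $e_3$. Since $\psi'_++\psi'_-$ is twice the identity,
$2F=A_+\psi_++A_-\psi_-=A_++A_-$.
\end{proof}

\section{Gluing along a wall.}\label{sec:glue}

\subsection{A tubular neighborhood.}
We need a form of the symplectic neighborhood theorem in which the angular coordinate is
prescribed. The proof is the usual parallel transport along rays.

\begin{lem}\label{lem:tube}
Let $s$ be a smooth complex function on a symplectic manifold, and suppose that
$J=\{\re s,\im s\}$ is positive on $Z=s^{-1}(0)$. Let $h=\arg s$. From any point near $Z$, the
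trajectory of $v_h$ reaches a point $\sigma\in Z$ after a finite time $R$. Put
$w=\sqrt{2R}\,e^{ih}$. Then $w=\lambda s$ with $\lambda$ smooth and positive, and $(\sigma,w)$
is a symplectomorphism from a neighborhood of $Z$ to a neighborhood of $Z\times\{0\}$ in
$Z\times\C$.
\end{lem}
\begin{proof}
As $J\neq0$, the set $Z$ is a symplectic submanifold. Write $s=s_1+is_2$. For
$c=c_1+ic_2\in\C$, the vector field $E_c=(c_2v_{s_1}-c_1v_{s_2})/J$ satisfies $E_c(s)=c$.
Flowing from $\sigma\in Z$ along $E_c$ for time one gives tubular coordinates $(\sigma,c)$. In
these coordinates $s=c$, and $E=(s_2v_{s_1}-s_1v_{s_2})/J$ is the Euler field of the factor
$\C$. Now $v_h=-JE/|s|^2$. So the trajectories of $v_h$ are the inward rays, and
\[
R(\sigma,c)=|c|^2\int_0^1\frac{\varrho\,d\varrho}{J(\sigma,\varrho c)} .
\]
Hence $w=\lambda s$, and $(\sigma,w)$ are smooth coordinates in which $v_h=-\partial_R$. The
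standard form of the $w$-plane is $dR\wedge dh$. The smooth closed form $\omega-dR\wedge dh$ is
annihilated by $\partial_R$, so it is invariant under dilations of $w$. Letting the dilation
factor tend to zero shows that it is the pull-back of $\omega|_Z$.
\end{proof}

\subsection{A construction.}
Let $U$ be an open subset of one of the three models.

\begin{defi}
A \emph{wall function} is a function on $T^*U$ of the form
\[
s(x,y)=\sum_\alpha a_\alpha(x)\,e^{i\,y(n_\alpha)},
\]
where the $a_\alpha\ge0$ are smooth with sum $1$, such that $\{\re s,\im s\}>0$ wherever $s=0$.
\end{defi}

Fix a wall function, and let $h,R,w$ be as in Lemma \ref{lem:tube}. By \eqref{eq:charts}, the
lattice of $\A$ in the chamber $C_j$ is
\[
\Lambda_j=\{\,p-p(n_\alpha)m_j\ :\ p\in2\pi\Z^3\},
\]
for any choice of $\alpha$. It contains every $2\pi m_k$. Let $N_j=T^*U/\Lambda_j$, a torus
bundle over all of $U$. Since $m_j(n_\alpha)=0$, the functions $m_j$ Poisson commute with $s$.
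Define
\begin{equation}\label{eq:Phi}
\Phi_{kj}=\phi_{(m_j-m_k)h}.
\end{equation}
This map follows $v_h$ for time $(m_j-m_k)(x)$ and adds $h\cdot(m_j-m_k)$ to $y$. It is
therefore defined near every point over $C_j\cap C_k$ at which $s\ne0$. It preserves $h$ and all
the $m_l$, and $\Phi_{lk}\Phi_{kj}=\Phi_{lj}$.

The map $\Phi_{kj}$ descends to a local symplectomorphism from $N_j$ to $N_k$. Indeed, another
branch of $h$ changes its value by a multiple of $2\pi(m_j-m_k)\in\Lambda_k$. Moreover, adding
$p-p(n_\alpha)m_j$ to $y$ adds the constant $p(n_\alpha)$ to $h$. This changes the value of
$\Phi_{kj}$ by
\[
p-p(n_\alpha)m_j+p(n_\alpha)(m_j-m_k)=p-p(n_\alpha)m_k\in\Lambda_k .
\]
For the same reason $R$ and $\{s=0\}$ are well defined on each $N_j$.

Let $X_U$ be the quotient of $\bigsqcup_jN_j|_{C_j}$ by the restrictions of the maps
$\Phi_{kj}$ to the wall. Explicitly, for $x\in C_j\cap C_k$ we identify
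\begin{equation}\label{eq:ident}
(x,y)\in N_j\quad\text{with}\quad\bigl(x,\ y+h(x,y)\,(m_j-m_k)\bigr)\in N_k,
\end{equation}
where $h(x,y)$ is allowed to take every real value if $s(x,y)=0$. The resulting equivalence
relation is closed, on a space which is proper over $U$. So $X_U$ is Hausdorff and the projection
$\pi:X_U\to U$ is proper. Let $\Sigma\subset X_U$ be the set of points over $W$ at which $s=0$.

\begin{prop}\label{prop:glue}
The space $X_U$ is a smooth symplectic manifold, in such a way that the following hold.
\begin{itemize}
\item[(i)] Away from $\Sigma$, the maps $N_j|_{C_j}\to X_U$ are symplectic embeddings. The zero
sections fit together to a smooth Lagrangian submanifold $L$ disjoint from $\Sigma$.
\item[(ii)] Suppose a point of $\Sigma$ lies over exactly $r+1$ chambers, which we renumber
$C_0,\dots,C_r$. Then it has a Darboux chart in $\C^{2-r}\times\C^{r+1}$ whose last coordinates
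$z_0,\dots,z_r$ satisfy
\begin{equation}\label{eq:z}
\tfrac12|z_k|^2=R+m_k-m_j,\qquad z_0\cdots z_r=w\prod_{k\ne j}|z_k|\qquad\text{over }C_j .
\end{equation}
\item[(iii)] Locally, the smooth structure depends only on the maps $\Phi_{kj}$ and on the
functions $R$ and $m_k-m_j$.
\item[(iv)] If $a_\alpha=1$ near a point of $W_\alpha$, then $X_U$ coincides with $X(B_0,\A)$
over a neighborhood of that point.
\end{itemize}
\end{prop}
\begin{proof}
Take a point of $N_j|_{C_j}$ whose image is not in $\Sigma$. Map a small neighborhood of it in
$N_j$ to $X_U$, by applying $\Phi_{kj}$ to the part over $C_k$. This is a homeomorphism onto an
open set, which we call a \emph{chart from $N_j$}. The transition maps between such charts are
the symplectomorphisms $\Phi_{kj}$. On the zero section $s=1$. So the Hamiltonian in
\eqref{eq:Phi}, with the branch $h=0$, vanishes on this Lagrangian submanifold, and its flow
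preserves it. This proves (i).

Now take a point as in (ii), and put $t_k=m_k-m_0$ for $1\le k\le r$. These functions generate a
free $T^r$-action on $T^*U/\langle2\pi t_1,\dots,2\pi t_r\rangle$. Our point is a collapsed
orbit, a neighborhood of which embeds in each of $N_0,\dots,N_r$. The $t_k$ are constant along
$v_h$, so in Lemma \ref{lem:tube} they are pulled back from $Z$. By that lemma and (B), the
neighborhood has coordinates in which
\[
\omega=\omega_{Z'}+\sum_{k=1}^rdt_k\wedge d\theta_k+dR\wedge dh .
\]
In these coordinates $\Phi_{j0}=\phi_{-t_jh}$ replaces $R$ by $R+t_j$ and $\theta_j$ by
$\theta_j-h$. For $0\le j\le r$ define a map $\iota_j$ to $N_j$, on the part of
$Z'\times\C^{r+1}$ where $z$ is small and $z_k\neq0$ for all $k\ne j$, by
\[
t_k=\frac{|z_k|^2-|z_0|^2}2,\qquad w=z_j\prod_{k\ne j}\frac{z_k}{|z_k|},\qquad
\theta_k=\begin{cases}\arg z_k,&k\ne j,\\ -\sum_{l\ne j}\arg z_l,&k=j.\end{cases}
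\]
Polar coordinates show that $\iota_0$ is symplectic, and $\iota_j=\Phi_{j0}\iota_0$ where both
are defined. Thus $\iota_j$ is a symplectomorphism onto the set where the functions
$R+m_k-m_j=|z_k|^2/2$, $k\ne j$, are positive. Its inverse extends continuously to the closure of
that set, and exhibits $Z'\times\C^{r+1}$, locally, as the symplectic cut of $N_j$ by these
functions.

The part of $N_j$ over $C_j$ is mapped onto the set where $|z_j|$ is the smallest modulus. On
this part, $R+m_k-m_j$ vanishes exactly when $s=0$ and $x\in C_k$, and the circle collapsed there
is the one generated by $m_k-m_j$. So the maps $\iota_j^{-1}$ induce precisely the identifications
\eqref{eq:ident}. They define a chart of $X_U$ which satisfies \eqref{eq:z} and is compatible with
the charts from the $N_j$. Two charts of this kind are compatible with each other, because by (C)
both give the smooth structure of the cut. This proves (ii) and (iii).

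If $a_\alpha=1$ then $h=y(n_\alpha)$. So $\Phi_{kj}$ is the cotangent lift of
$\psi_{\alpha k}^{-1}\psi_{\alpha j}$, where $\psi_{\alpha j}(x)=x-m_j(x)n_\alpha$ is the linear map
which agrees with $\psi_\alpha$ on $C_j$. The lifts of the $\psi_{\alpha j}$ therefore fit together
to a local symplectomorphism $X_U\to T^*\R^3/2\pi\Z^3$ covering $\psi_\alpha$. This is (iv).
\end{proof}

\section{The wall functions.}\label{sec:wall}

From now until the last subsection of \S\ref{sec:compact} we assume that no positive vertex has a
corner. Fix a smooth rotation invariant function $\kappa$ on the plane, with integral $1$, positive
on the open unit disc and zero elsewhere. Define $b(\xi)$ by letting $(1+b(\xi))/2$ be the integral
of $\kappa$ over $(-\infty,\xi]\times\R$. Then $b$ is smooth and odd, $b'>0$ on $(-1,1)$, and $b=1$
on $[1,\infty)$.

\subsection{Edges and positive vertices.}
In Examples \ref{aff:edge} and \ref{aff:pos}, a \emph{height function} is a smooth function
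$\xi=c(\mu)x_3+c_0(\mu)$, with $c>0$, which vanishes on $\Delta$. An example is $x_3-\tau(\mu)$. Put
$\eta=y(e_3)$ and $a_\pm=(1\pm b(\xi))/2$. Then
\begin{equation}\label{eq:sedge}
s=\cos(\eta/2)+i\,b(\xi)\sin(\eta/2).
\end{equation}
This vanishes exactly when $\xi=0$ and $e^{i\eta}=-1$, and there $J=c\,b'(0)/2>0$. So $s$ is a wall
function and $\pi(\Sigma)=\Delta$. Note that $s$ does not change when both $\xi$ and $\eta$ change
sign.

\subsection{Negative vertices.}
In Example \ref{aff:neg}, let $\delta>0$ and $\kappa_\delta=\delta^{-2}\kappa(\cdot/\delta)$. We
take the mollified characteristic functions of the three sectors, regarded as functions of
$(x_2,x_3)$:
\begin{equation}\label{eq:sneg}
a_\alpha=\kappa_\delta*\mathbf 1_{W_\alpha},\qquad s=\sum_\alpha a_\alpha\zeta_\alpha,\qquad
\zeta_\alpha=e^{i\,y(n_\alpha)}.
\end{equation}
Below, $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, and $\Delta_{\alpha\beta}$ is the leg between $W_\alpha$
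and $W_\beta$. We write $O_x\subset W$ for the open disc of radius $\delta$ about $(x_2,x_3)$.

\begin{lem}\label{lem:neg}
The function \eqref{eq:sneg} is a wall function.
\end{lem}
\begin{proof}
Along $\Delta_{\alpha\beta}$ the inward normal of $W_\alpha$ points along $n_\alpha-n_\beta$. Hence
\begin{equation}\label{eq:grad}
\nabla a_\alpha=\sum_{\beta\ne\alpha}\nu_{\alpha\beta}(n_\alpha-n_\beta),\qquad
\nu_{\alpha\beta}(x)=\frac1{|n_\alpha-n_\beta|}\int_{\Delta_{\alpha\beta}}\kappa_\delta(x-\cdot)\ \ge0,
\end{equation}
and $\nabla_xs=\sum_{\alpha<\beta}\nu_{\alpha\beta}(\zeta_\alpha-\zeta_\beta)(n_\alpha-n_\beta)$. At a
zero of $s$ we have, for any ordering of the indices,
\[
\nabla_ys=i\bigl(a_\alpha\zeta_\alpha(n_\alpha-n_\gamma)+a_\beta\zeta_\beta(n_\beta-n_\gamma)\bigr).
\]
Put $d_\alpha=\inner{n_\beta-n_\alpha}{n_\gamma-n_\alpha}$, so that $(d_1,d_2,d_3)=(0,1,1)$. At such a
point,
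\[
J=\im\sum_l\overline{\partial_{x_l}s}\;\partial_{y_l}s
=\frac12\sum_{\alpha<\beta}\nu_{\alpha\beta}\,(d_\alpha a_\alpha+d_\beta a_\beta)\,
|\zeta_\alpha-\zeta_\beta|^2\ \ge 0 .
\]
Suppose $J=0$. If $O_x$ meets $\Delta_{\alpha\beta}$, then $\nu_{\alpha\beta}$, $a_\alpha$ and $a_\beta$
are positive, so $\zeta_\alpha=\zeta_\beta$. Since $O_x-\{0\}$ is connected, all the $\zeta_\alpha$ with
$a_\alpha>0$ are equal. But then $|s|=1$, a contradiction.
\end{proof}

The function $x_1$ generates a circle action on $X_U$. By \eqref{eq:ident}, the map $(\pi,y_2,y_3)$
identifies the orbit space with $U\times T^2$. By \eqref{eq:z}, the fixed set is $\Sigma$, with weights
$(1,-1)$. The same is true in an edge chart.

\begin{lem}\label{lem:amoeba}
The set $\pi(\Sigma)$ is the union of $\Delta$ and a curvilinear triangle of size $O(\delta)$ with a
vertex on each leg. The surface $\Sigma\subset W\times T^2$ is as in Example \ref{top:neg}.
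\end{lem}
\begin{proof}
The equation of $\Sigma$ is $a_1+a_2e^{iy_2}+a_3e^{iy_3}=0$. Its solutions over $x$ are the triangles in
$\C$ with sides $a_\alpha(x)$, so $\pi(\Sigma)=\{x\in W:\max a_\alpha\le\frac12\}$.

The sector $W_\alpha$ is convex, with angle at least a right angle. Therefore $a_\alpha\le\frac12$ outside
$W_\alpha$, with equality exactly at the points of $\partial W_\alpha$ at distance at least $\delta$ from
the vertex. Along each line parallel to the bisector of $W_\alpha$, the function $a_\alpha$ grows from $0$
to $1$, with positive derivative in between by \eqref{eq:grad}. So $\{a_\alpha=\frac12\}$ is a smooth curve
which follows $\partial W_\alpha$ down to distance $\delta$ from the vertex and then rounds it off inside
$W_\alpha$. The three rounding arcs bound the triangle.

Over the rest of $\Delta_{\alpha\beta}$ we have $a_\gamma=0$, and $\Sigma$ is the cylinder
$\zeta_\alpha=-\zeta_\beta$. Finally, $\sum a_\alpha n_\alpha$ is the gradient of the convex function
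$\kappa_\delta*\max_\alpha\inner{n_\alpha}{\cdot}$. This function stays within a bounded distance of
$\max_\alpha\inner{n_\alpha}{\cdot}$, and by \eqref{eq:grad} its Hessian is definite where $a_1a_2a_3>0$.
So its gradient maps that set diffeomorphically onto the open triangle with vertices $n_\alpha$. Hence
$v_l=(a_l/a_1)e^{iy_l}$, $l=2,3$, is a fibre preserving identification of $\{a_1a_2a_3>0\}\times T^2$ with
$(\C^*)^2$. It carries the remaining part of $\Sigma$ onto $\{1+v_2+v_3=0\}$.
\end{proof}

The next lemma shows that no interpolation is needed between a negative vertex and its edges.

\begin{lem}\label{lem:leg}
Let $e=n_\beta-n_\alpha$ and $v=(n_\alpha+n_\beta)/2$. Then $x'=x-m(x)v$, followed by an integral linear
change of $(x_2,x_3)$ sending $e$ to $e_3$, is an edge chart along $\Delta_{\alpha\beta}$. On the interior
of the set where $a_\gamma=0$, the manifold defined by \eqref{eq:sneg} coincides with the one defined in
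this chart by \eqref{eq:sedge}, with $\xi=\inner ex/(\delta|e|)$.
\end{lem}
\begin{proof}
We have $\psi_\beta=x'-me/2$ and $\psi_\alpha=x'+me/2$, and the leg is orthogonal to $e$. This gives the
first claim. Since $|n_\alpha|=|n_\beta|$, the vector $v$ is also orthogonal to $e$. Where $a_\gamma=0$ we
have $a_\beta=(1+b(\xi))/2$. Hence $s=e^{iy(v)}s'$, where $s'$ is \eqref{eq:sedge} with $\eta=y(e)$.

The function $y(v)$ Poisson commutes with $s'$ and with the $m_j$. It follows that $s$ and $s'$ have the
same function $R$, and that
\[
\Phi_{kj}=\phi_{m_ky(v)}^{-1}\circ\Phi'_{kj}\circ\phi_{m_jy(v)} .
\]
The map $\phi_{m_jy(v)}$ preserves $R$, and it is the cotangent lift of the change of coordinates
$x\mapsto x'$ on $C_j$. Now apply Proposition \ref{prop:glue}(iii).
\end{proof}

\subsection{The total space.}
Let $(B,\Delta,\A)$ be compact. Choose $\varepsilon>0$ so that the balls of radius $5\varepsilon$ about
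the negative vertices lie in disjoint model charts. Let $D_p\subset W$ be the closed disc of radius
$3\varepsilon$ about the negative vertex $p$. Let $\Delta(t)$ be $\Delta$ minus the open balls of radius
$t$ about the negative vertices.

Cover $\Delta(\varepsilon)$ by finitely many edge and positive charts. By Lemma \ref{lem:overlap}, the
lines $\mu=\mathrm{const}$ do not depend on the chart. Neither does the notion of height function, if we
let $\xi$ change sign together with $e_3$. Height functions can be patched by a partition of unity which is
constant along these lines. So there is a height function $\xi_1$ near $\Delta(\varepsilon)$ which equals
$\inner ex/|e|$ within distance $4\varepsilon$ of the negative vertices, and $x_3-\tau(\mu)$ near the
positive ones. Put $\xi=\xi_1/\delta$.

We use the wall function \eqref{eq:sedge} in the edge and positive charts, and \eqref{eq:sneg} in the balls
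of radius $4\varepsilon$. Let $S$ be the closed part of the walls where $|\xi|\le1$ or, in the balls, where
the distance to $\Delta$ is at most $\delta$. Outside $S$, every piece $X_U$ coincides with $X(B_0,\A)$, by
Proposition \ref{prop:glue}(iv). As $\delta\to0$ the set $S$ shrinks to $\Delta$. So for small $\delta$ the
pieces agree with each other near $S$, by Lemmas \ref{lem:overlap} and \ref{lem:leg}. Together with
$X(B-S,\A)$ they form a compact symplectic manifold $X$.

It comes with a piecewise smooth Lagrangian fibration $\pi:X\to B$, which is smooth over $B-S$, and with a
smooth Lagrangian submanifold $L$ meeting each fibre once. We take $\delta$ much smaller than $\varepsilon$.
Then, by Lemma \ref{lem:amoeba}, $\Delta_\bl=\pi(\Sigma)$ and the discs $D_p$ form a localized thickening.

\section{Smoothing.}\label{sec:smooth}

It remains to make the fibration smooth over the part of $S$ outside the discs. For small $\delta$, the
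segments $\{\mu=\mathrm{const},\ |\xi|\le3\}$ which pass close to $\Delta(\varepsilon)$ fill a neighborhood
$V$ of $\Delta(\varepsilon)$.

In an edge or positive chart, $x_1$ and $x_2$ Poisson commute with $s$ and the $m_j$. So $\mu$ is smooth on
$\pi^{-1}(V)$ and generates a $T^2$-action, which is free outside $\Sigma$. On the orbit space, $\pi$ and
$\eta$ give continuous coordinates $(\mu,\xi,\eta)$, where $\eta$ is an angle. They are smooth over each
closed chamber, away from $\Sigma$. The reduced spaces are the cylinders $\mu=\mathrm{const}$, with area form
$dx_3\wedge d\eta$. If $g$ is a smooth invariant function, then $\partial_\xi g$ is continuous outside
$\Sigma$: it is continuous over each closed chamber, and it is computed within a level of $\mu$.

\begin{lem}\label{lem:local}
Let $q\in\Delta(\varepsilon)$ lie in the chambers $C_0,\dots,C_r$, and put $u=z_0\cdots z_r$. Over the segments
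of $V$ close to the one through $q$, there is a smooth $T^2$-invariant function $g_q$ such that:
\begin{itemize}
\item[(a)] $\partial_\xi g_q>0$ outside $\Sigma$;
\item[(b)] $g_q=0$ where $\xi=0$, and $g_q$ is independent of $\eta$ where $|\xi|\ge2$;
\item[(c)] $g_q=\im u$ near $\Sigma$.
\end{itemize}
\end{lem}
\begin{proof}
Near $\Sigma$ we lift $\eta$ so that $\sin(\eta/2)>0$. The flow of $h$ is given by
\begin{equation}\label{eq:flow}
\dot\mu=0,\qquad\dot\xi=-c(\mu)\,\partial_\eta h,\qquad\dot\eta=c(\mu)\,\partial_\xi h .
\end{equation}
By \eqref{eq:sedge}, the reflection $\xi\mapsto-\xi$ reverses the sign of $h$, so it commutes with this flow.
Hence the flow preserves $\{\xi=0\}$, and $R$ is even in $\xi$. By Lemma \ref{lem:tube}, $\im w$ is $\xi$ times
a smooth positive function. In particular $\partial_\xi^2R=|\partial_\xi w|^2>0$ at $w=0$. So near $w=0$,
\[
\partial_\xi\im w>0,\qquad \xi\,\partial_\xi R\ge0 .
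\]
By \eqref{eq:z}, $\im u$ is $\im w$ times an increasing function of $R$ which is positive outside $\Sigma$.
Therefore $\partial_\xi\im u>0$ near $\Sigma$, except on $\Sigma$ itself.

Apart from its singular orbit, the level $\mu=\mu(q)$ is covered by charts from $N_0$. Let $\xi_0$ be the smooth
invariant function obtained by reading $\xi$ in these charts. Over $C_j$ it equals $\xi\circ\Phi_{0j}$. Put
\[
g_q=\rho\,\im u+(1-\rho)\,\xi_0,
\]
where $\rho$ is a non-increasing cut-off function of $\sum|z_k|^2$, equal to $1$ near $0$ and with small support.
For $\mu$ near $\mu(q)$ this function is defined and smooth, and (c) holds. So does (b), because the flow of $h$
preserves $\{\xi=0\}$ and moves $x_3$ at constant speed where $|\xi|\ge1$.

On the level $\mu=\mu(q)$ we have $\xi_0=\xi$ and $|z_k|=|w|$ for all $k$. Thus $\xi\,\partial_\xi\rho\le0$ there.
Also $\im u/\xi=|w|^r\im w/\xi<1$ on the support of $\rho$, if this is small enough. Consequently, outside $\Sigma$,
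\[
\partial_\xi g_q=\rho\,\partial_\xi\im u+(1-\rho)+(-\xi\,\partial_\xi\rho)\Bigl(1-\frac{\im u}{\xi}\Bigr)>0 .
\]
On the support of $1-\rho$ the inequality persists for nearby $\mu$, by compactness. Elsewhere $g_q=\im u$. This
proves (a).
\end{proof}

Choose finitely many points $q\in\Delta(2\varepsilon)$, and smooth functions $\chi_q(\mu)\ge0$ with small support in
the domain of $g_q$. We ask that $\sum\chi_q\le1$, with equality near $\Delta(2\varepsilon)$, and that $\chi_q=1$ near
$q$ for each positive vertex $q$. Define
\[
g=\sum_q\chi_q\,g_q+\Bigl(1-\sum_q\chi_q\Bigr)\xi ,
\]
where each term changes sign together with $e_3$. The coefficients depend only on $\mu$, so $g$ satisfies (a) and (b).
It is smooth over each closed chamber away from $\Sigma$. It is smooth outright, except over those segments which lie in
the wall and miss $\Delta(2\varepsilon)$, and these are inside the discs $D_p$.

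Near a point of $\Sigma$ over an edge of $\Delta(2\varepsilon)$, formula \eqref{eq:z} shows that each $g_q$ is a smooth
positive multiple of the function $\im(z_0z_1)$ of an edge chart. Hence
\begin{equation}\label{eq:ff}
x_1=\tfrac12\bigl(|z_1|^2-|z_0|^2\bigr),\qquad g=(\text{smooth positive function})\cdot\im(z_0z_1).
\end{equation}

The fibres of the new fibration are the level sets of $(\mu,g)$. We place each of them over the point of $B$ dictated by
its action. By (a) and (b), a level curve $\Gamma$ of $g$ in a reduced cylinder is a graph over the $\eta$-circle. On the
corresponding level set in $X$ we define
\begin{equation}\label{eq:f}
f=\Bigl(\mu,\ \frac1{2\pi}\oint_\Gamma x_3\,d\eta\Bigr).
\end{equation}
This is independent of the chart. The last component is continuous, and strictly increasing in the value of $g$. So $f$ is
$(\mu,g)$ followed by a homeomorphism. We have $f=\pi$ wherever $\xi$ is constant on $\Gamma$. This is the case on
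$\{\xi=0\}$, and over a neighborhood of the boundary of $V$. We extend $f$ to all of $X$ by $\pi$.

\section{The compactification.}\label{sec:compact}

\subsection{The main theorem.}

\begin{thm}[Casta\~no-Bernard and Matessi]\label{thm:main}
Every compact simple integral affine $3$-manifold with singularities, with straight negative vertices, admits a localized
thickening and a piecewise smooth Lagrangian fibration $f:X\to B$ of a compact symplectic manifold, satisfying (i)--(iv) of
the Introduction.
\end{thm}

\begin{proof}[Proof when there are no corners]
Take $X$, $\Delta_\bl$ and $D_p$ from \S\ref{sec:wall}, and $f$ from \S\ref{sec:smooth}. Each fibre of $f$ is either a fibre
of $\pi$ or the preimage of a circle in a reduced cylinder. So it is Lagrangian away from $\Sigma$, and it is a smooth torus if
it misses $\Sigma$. The fibres which meet $\Sigma$ contain collapsed orbits and are singular. Since
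$f(\Sigma)=\pi(\Sigma)=\Delta_\bl$, we have (ii).

\medskip
The map $f|_L:L\to B$ is a homeomorphism, and we give $B$ the smooth structure of $L$. Over $V$, wherever $g$ is smooth,
$(\mu,g)$ is a submersion outside $\Sigma$ and restricts to local coordinates on $L$, because $\partial_\xi g>0$. In these
coordinates $f$ is the map $(\mu,g)$. Outside $V$ and the discs, $f$ is the projection of $X(B-S,\A)$. This proves (i). The
same argument, applied to each closed chamber, shows that $f$ is piecewise smooth near the discs.

\medskip
Over $B_\bl$, the map $f$ is a proper Lagrangian submersion with the Lagrangian section $L$. By (A), to prove (iii) we must show
that its affine structure $\A'$ equals $\A$. This is clear outside $V$, and where $|\xi|>2$. Over the interior of a chamber $C_j$,
the manifold $X$ is the standard torus bundle with action coordinates $(\mu,x_3-m_j/2)$ and third angle $\eta$. The actions of the
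fibre defined by $\Gamma$ are therefore $\mu$ and $\frac1{2\pi}\oint_\Gamma x_3\,d\eta-m_j/2$. By \eqref{eq:f}, $\A'=\A$ there.

Now let $x\in V\cap B_\bl$ lie on the wall. Follow its segment away from $\Delta$ until $|\xi|>2$. This path stays in $B_\bl$ and
in one region $W_\pm$. On a thin convex neighborhood of the path, choose action coordinates for $f$. On each chamber they are an
integral affine function of $\psi_\pm$. These affine functions coincide, because they do so near the end of the path. Hence
$\A'=\A$ near $x$, and (iii) follows.

\medskip
The map $(\pi,\eta)\mapsto(f,\eta)$ is a homeomorphism of $V\times S^1$ which is the identity on $\{\xi=0\}$ and near the boundary.
So in an edge or negative chart, $(f,y_2,y_3)$ identifies the quotient by the circle action of $x_1$ with $U\times T^2$. It sends
$\Sigma$ to the same surface as $(\pi,y_2,y_3)$ does. In the same way, near a positive vertex $(f,\eta)$ identifies the quotient by
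$T^2$ with $U\times S^1$.

Near an edge point $\Sigma=\Delta\times\{e^{i\eta}=-1\}$, so $f$ is of generic type. Outside the discs, $x_2$ generates a free circle
action along $\Sigma$, and by \eqref{eq:ff} the transverse Hessians of $x_1$ and $g$ span the focus-focus algebra. So $f$ is
generic-singular there. Near a positive vertex, \eqref{eq:z} shows that the action is that of the diagonal torus of $SU(3)$, so $f$
is positive. Near $D_p$ it is of thickened negative type by Lemma \ref{lem:amoeba}, hence Lagrangian negative by (i) and (iii). This
proves (iv).
\end{proof}

\subsection{Positive vertices with a corner.}
To deal with a corner we first flatten $\tau$ near the vertex. Then we move the singular values back by changing $g$ near the fixed
point, keeping $X$ as it is. This is a family of nodal slides in the sense of \cite{Sym}.

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
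We work near one vertex with a corner. Extend $\tau$ to a function near $0\in\R^2$ which is smooth outside $0$ and satisfies
$|\tau|\le K|\mu|$. Using a cut-off function, write $\tau=\tau_0+\tau_1$, where $\tau_0$ vanishes near $0$, and $\tau_1$ is supported
in $\{|\mu|<\varepsilon_1\}$ with $|\tau_1|\le K|\mu|$. Construct $X$ and $g$ with $\tau_0$ in place of $\tau$, so that
$\xi=(x_3-\tau_0)/\delta$ near the vertex.

One value of $\delta$ serves for all small $\varepsilon_1$. The flow \eqref{eq:flow} does not involve $\tau_0$. So, as functions of
$(\mu,\xi,\eta)$, neither do $w$, $u$ and the function $g_q$ of the vertex. We may therefore assume that $g=\im u$ on the neighborhood
\[
\mathcal O=\{|\mu|<\varepsilon_0,\ |u|<\varepsilon_0\}
\]
of the origin in $\C^3/T^2\cong\R^2\times\C$, where $\varepsilon_0$ does not depend on $\varepsilon_1$. We take $\varepsilon_1$ much
smaller than $\varepsilon_0$.

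Let $\varphi\ge0$ be a smooth function on $\C$ supported in $\{|u-\frac12|<\frac14\}$, with $\varphi(\frac12)>0$ and
$|d\varphi|\le\frac12$. For $\mu\ne0$ and $|t|\le1$ put
\[
G_t=\im u-t\,|\mu|\,\varphi(u/|\mu|).
\]
Then $\partial G_t/\partial\im u\ge\frac12$. Let $2\pi I(\mu,t)$ be the signed reduced area between the real axis and the curve
$G_t=0$. The function $I$ is smooth, and $\partial_tI>0$. By \eqref{eq:z}, the reduced form $dR\wedge d\arg u$ has density
$(\sum_{j<k}|z_jz_k|^2)^{-1}$ in the $u$-plane. Where $|u|\le|\mu|$, the smallest of the $|z_k|^2$ is at most $|\mu|^{2/3}$, and the
others exceed it by $O(|\mu|)$. So the density there is at least a constant times $|\mu|^{-4/3}$. The region between the two curves
has Euclidean area proportional to $|\mu|^2$. Hence, for small $\mu$,
\[
\pm I(\mu,\pm1)\ \ge\ \mathrm{const}\cdot|\mu|^{2/3}\ >\ K|\mu| .
\]
If $\varepsilon_1$ is small, the equation $I(\mu,t)=\tau_1(\mu)$ therefore has a unique solution $t(\mu)$. It is smooth for $\mu\neq0$,
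and zero for $|\mu|\ge\varepsilon_1$. Put $G=G_{t(\mu)}$, and $G=\im u$ for $\mu=0$. This function is continuous, and equals $\im u$
outside the cone $|\mu|/4\le|u|\le|\mu|$. So it is smooth on $\C^3$ except at the origin.

To make it smooth there too, choose smooth non-decreasing functions $E_n$, $n\ge1$, which vanish near $0$ and equal $1$ on
$[\varepsilon_1^2/n,\infty)$. Put
\[
\tilde g=\sum_n\lambda_n\,G\cdot E_n\bigl(|\mu|^2+(\re u)^2+G^2\bigr),
\]
with $\lambda_n>0$ and $\sum\lambda_n=1$. Every term is smooth, and so is the sum if the $\lambda_n$ decrease fast enough. Outside the
origin, $\tilde g$ is a smooth positive multiple of $G$, and $\partial\tilde g/\partial\im u>0$. Outside a compact subset of
$\mathcal O$ it equals $g$, and we extend it by $g$. Thus $\tilde g=g\circ P$, where $P(\mu,u)=(\mu,\re u+i\tilde g)$ is a compactly
supported homeomorphism of $\mathcal O$ which fixes $\{u=0\}$.

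Define $f$ by \eqref{eq:f}, using the level curves of $\tilde g$. By Stokes' theorem the integral measures the reduced area below the
curve, so it is still continuous and strictly increasing in the level. The singular fibres now lie over $x_3=\tau_0+\tau_1=\tau$, as
required. The map $(\mu,\tilde g)$ is smooth, is a submersion outside $\Sigma$, agrees with $(\mu,g)$ near $L$, and satisfies
\eqref{eq:ff} along the legs. The affine structures defined by $\tau$ and $\tau_0$ agree off the wall and where $|\xi|>2$. So the
verification of (i)--(iv) given above applies, with $\eta\circ P$ in place of $\eta$ in the identification of the orbit spaces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, Homogeneous coordinate rings and mirror symmetry for toric varieties,
\emph{Geom. Topol.} 10 (2006).

\bibitem{AAK} M. Abouzaid, D. Auroux and L. Katzarkov, Lagrangian fibrations on blowups of toric varieties and mirror
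symmetry for hypersurfaces, \emph{Publ. Math. IH\'ES} 123 (2016), 199--282.

\bibitem{CB} R. Casta\~no-Bernard, Symplectic invariants of some families of Lagrangian $T^3$-fibrations,
\emph{J. Symplectic Geom.} 2 (2004), 279--308.

\bibitem{CBM} R. Casta\~no-Bernard and D. Matessi, Lagrangian 3-torus fibrations, \emph{J. Differential Geom.} 81 (2009),
483--573; arXiv:math/0611139.

\bibitem{stitched} R. Casta\~no-Bernard and D. Matessi, Semi-global invariants of piecewise smooth Lagrangian fibrations,
\emph{Q. J. Math.} 61 (2010).

\bibitem{Dui} J. J. Duistermaat, On global action-angle coordinates, \emph{Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{EM} J. D. Evans and M. Mauri, Constructing local models for Lagrangian torus fibrations,
\emph{Ann. H. Lebesgue} 4 (2021), 537--570.

\bibitem{Gold} E. Goldstein, Calibrated fibrations on noncompact manifolds via group actions, \emph{Duke Math. J.} 110
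(2001), 309--343.

\bibitem{Groman} Y. Groman, Closed-string reconstruction of SYZ mirrors, arXiv:2612.51089.

\bibitem{TMS} M. Gross, Topological mirror symmetry, \emph{Invent. Math.} 144 (2001), 75--137.

\bibitem{Examples} M. Gross, Examples of special Lagrangian fibrations, in \emph{Symplectic geometry and mirror symmetry
(Seoul, 2000)}, World Scientific, 2001, 81--109.

\bibitem{GS} M. Gross and B. Siebert, From real affine geometry to complex geometry, \emph{Ann. of Math.} 174 (2011),
1301--1428.

\bibitem{GuStBook} V. Guillemin and S. Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.

\bibitem{GuSt} V. Guillemin and S. Sternberg, Birational equivalence in the symplectic category, \emph{Invent. Math.} 97
(1989), 485--522.

\bibitem{Lerman} E. Lerman, Symplectic cuts, \emph{Math. Res. Lett.} 2 (1995), 247--258.

\bibitem{Mikh} G. Mikhalkin, Decomposition into pairs-of-pants for complex algebraic hypersurfaces, \emph{Topology} 43
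(2004), 1035--1065.

\bibitem{MZ} E. Miranda and N. T. Zung, Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian
systems, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 819--839.

\bibitem{RZ} H. Ruddat and I. Zharkov, Compactifying torus fibrations over integral affine manifolds with singularities,
arXiv:2003.08521.

\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, Mirror symmetry is $T$-duality, \emph{Nuclear Phys. B} 479 (1996),
243--259.

\bibitem{Sym} M. Symington, Four dimensions from two in symplectic topology, in \emph{Topology and geometry of manifolds},
Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003, 153--208.

\end{thebibliography}

\end{document}
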